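\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\hh}{\mathcal H}
\newcommand{\xx}{\mathcal X}
\newcommand{\CA}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{\widehat S}
\newcommand{\hT}{\widehat T}
\newcommand{\hF}{\widehat F}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\iid}{\mathrm{iid}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\begin{frontmatter}
\title{Spikes and holes:\\ the stability threshold of Monte Carlo frames and wavelets}
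\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when independent samples of a continuous frame retain its lower frame bound.
The frame is arbitrary: we assume no boundedness, localization or higher moments, and the dimension may be infinite.
We show that there are only two ways to lose the energy of a signal.
It may be carried by frame elements so long that a small perturbation of the signal cancels them,
or by a set so small that the sample misses it.
An explicit deterministic quantity measuring these two losses gives the expected lower frame bound
up to any prescribed error, and up to a factor in the sampling rate that depends only on that error.
In particular, we characterize the sample size at which the smallest eigenvalue of a sample covariance matrix
stays away from zero, for every isotropic distribution.
We also obtain a necessary and sufficient condition for Poisson sampling to discretize a frame stably on the whole space,
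and we identify the resolution reached by Monte Carlo wavelets for every kernel and every measure.
The proof rests on an uncertainty principle for vector-valued functions of a Poisson process.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Wavelets and other coherent systems are naturally indexed by a continuum,
and have to be sampled before they can be used.
On a known domain, the samples can be placed by design.
In learning problems the domain is seen only through data, and one has to work with the locations that chance provides.
De Vito, Kereta, Naumova, Rosasco and Vigogna \cite{DKNRV} proposed a construction suited to this situation.
Their Monte Carlo wavelets are obtained by filtering the spectrum of the empirical covariance operator of a reproducing kernel,
and they form a Parseval frame of a finite dimensional space whatever the sample is.
What may be lost is resolution.
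In \cite{DKNRV} this loss is bounded at a rate which is pointed out to be suboptimal.
It is also noted there that the construction does not address the discretization problem \cite{AAG,FS} on the whole space.

Both issues lead to the same question.
Let $\{\psi_a\}$ be a continuous Parseval frame with respect to a measure $\mu$, and sample its index set independently at rate $L$.
For which $L$ do we have
\begin{equation}\label{eq:question}
 \frac1L\sum_{a\text{ in the sample}}|\ip f{\psi_a}|^2\ \ge\ c\,\|f\|^2\qquad\text{for all } f\ ?
\end{equation}
The opposite inequality is not needed, because tightness can be restored by normalization once \eqref{eq:question} holds.
In finite dimension, \eqref{eq:question} is a bound on the smallest eigenvalue of a sample covariance matrix.
It is the basic stability condition for least squares and for sampling recovery.

Sufficient conditions for \eqref{eq:question} come in two families.
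In dimension $n$, the matrix Chernoff inequality asks for $L\gtrsim\sup_a\|\psi_a\|^2\log n$ \cite{Rud,Tro12,CDL}.
The small-ball method and its relatives need only $L\gtrsim n$,
but they require that no signal be concentrated on a small set \cite{SV,KM,Oli,Yas}.
Wavelets and kernels do contain concentrated signals, and in general neither condition is necessary.
Whether logarithmic oversampling is needed has been decided for particular spaces (see \cite{SU,KU26} for surveys).
To our knowledge, no criterion valid for all frames is available.

In this paper we give such a criterion. For $s>0$, consider
\begin{equation}\label{eq:D}
 D(s):=\sup_{k\ge1}\ \inf_{\dim E<k}\ \sup_{\substack{f\perp E\\ \|f\|\le1}}\
 \int_{\{\|\psi_a\|^2>s\}\,\cup\,\{|\ip f{\psi_a}|^2>s/\log(ek)\}}|\ip f{\psi_a}|^2\,d\mu(a).
\end{equation}
The first set in \eqref{eq:D} consists of \emph{spikes}, that is, of frame elements that are long compared with the sampling rate.
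The second has measure at most $\log(ek)/s$, and is a potential \emph{hole} of the sample.
Let $\Delta_L\in[0,1]$ be the least number such that \eqref{eq:question} holds with $c=1-\Delta_L$.
Our main result (Theorem \ref{thm:main}) states that, for every frame and every $0<\eps\le1/2$,
\[
 D(\eps^{-4}L)-7\eps\ \le\ \E\Delta_L\ \le\ D(\eps^{8}L)+11\eps ,
\]
and that a corresponding upper bound holds with exponentially high probability.
Thus spikes and holes are the only obstructions to stability.
The definition of $D$ involves no randomness, and tests one signal at a time.

The difficulty is that the largest eigenvalue of the sampled frame operator may be very large, or infinite,
in the regime where the smallest one is well behaved.
This rules out estimates of the norm of the error.
We prove instead that a random signal can avoid the sample only by depending strongly on the individual sample points.
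This uncertainty principle follows from a Hardy inequality for finite families of vectors,
applied to each coefficient of a chaos expansion.
A differential inequality of Herbst type then turns it into a tail bound.

The paper is organized as follows, with notation collected in Table \ref{tab:notation}.
Section \ref{sec:bands} illustrates the result on the frequency bands of a manifold.
Section \ref{sec:prelim} recalls what we need about frames and Poisson processes,
and Section \ref{sec:frames} defines Monte Carlo frames.
Section \ref{sec:comparison} discusses earlier work.
The main theorem is proved in Section \ref{sec:stability},
and applied to Monte Carlo wavelets and frequency bands in Section \ref{sec:mcw}.
Section \ref{sec:conclusions} lists what remains open.
Two deterministic inequalities are proved in the Appendix.

\begin{table}[h]
\caption{Notation}\label{tab:notation}
\centering
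\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\textsf{symbol}&\textsf{definition}&\textsf{symbol}&\textsf{definition}\\ \hline
$\ip\cdot\cdot$ & inner product, linear in the first entry & $v\otimes w$ & the operator $f\mapsto\ip fv w$\\
$\|\cdot\|$ & vector or operator norm & $\|\cdot\|_\HS$ & Hilbert--Schmidt norm\\
$A\preceq B$ & $B-A$ is positive semi-definite & $A+c$ & $A+c\,\mathrm{Id}$\\
$x_+$ & $\max\{x,0\}$ & $|\gamma|$ & number of points of $\gamma$\\
$X\lesssim Y$ & $X\le CY$ for a constant $C$ & $X\asymp Y$ & $X\lesssim Y\lesssim X$\\ \hline
\end{tabular}
\end{table}

\section{Frequency bands and their stability}\label{sec:bands}

We begin with an example that lies between the two classical families of results.
Let $\xx$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge2$, with normalized volume $\rho$.
For $\omega\ge2$ and $1\le w\le\omega$, let $V$ be the span of the Laplace--Beltrami eigenfunctions
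with eigenvalue in $[\omega^2,(\omega+w)^2]$.
This is the range of a spectral filter of width $w$ at frequency $\omega$.
Given independent points $x_1,\dots,x_N\sim\rho$, we write
\[
 \|f\|_\rho^2:=\int_\xx|f|^2d\rho,\qquad \|f\|_N^2:=\frac1N\sum_{k=1}^N|f(x_k)|^2 .
\]
The matrix Chernoff inequality gives stability on $V$ with order $\omega^{d-1}w\log\omega$ points.
Our criterion gives instead
\[
 N_*:=\omega^{d-1}w+\omega^{\frac{d-1}2}w^{\frac{d+1}2}\log\omega .
\]

\begin{prop}\label{prop:bands}
There is a constant $C$, depending only on $\xx$, with the following properties.
\begin{enumerate}
\item[(a)] If $t\ge0$ and $N\ge C(1+t)N_*$, then with probability at least $1-2e^{-t}$ we have
$\|f\|_N^2\ge\frac12\|f\|_\rho^2$ for all $f\in V$.
\item[(b)] If $\xx=\mathbb R^d/2\pi\mathbb Z^d$, $w\ge C$ and $N\le N_*/C$,
then the largest $c\le1$ such that $\|f\|_N^2\ge c\|f\|_\rho^2$ on $V$ has expectation at most $\frac14$.
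\item[(c)] On the same torus, let $w=\omega/(\log\omega)^{2/(d-1)}$ and $N\asymp N_*$, so that $N\asymp\dim V$.
Then, with probability tending to one as $\omega\to\infty$,
\[
 \sup_{f\in V\setminus\{0\}}\|f\|_N^2/\|f\|_\rho^2\ \gtrsim\ \log\omega/\log\log\omega .
\]
\end{enumerate}
\end{prop}

The proof is given in Section \ref{sec:mcw}.
Dyadic bands need logarithmic oversampling, but slightly narrower bands need none.
By (c), this cannot be detected by any bound on the norm of the sampling error,
since that norm diverges while the lower frame bound stays above $1/2$.

\section{Preliminaries}\label{sec:prelim}

Let $\hh$ be a separable complex Hilbert space (a real space can be complexified),
$(\CA,\mu)$ a $\sigma$-finite measure space, and $a\mapsto\psi_a\in\hh$ a measurable map.
Our only standing assumption is the normalization
\begin{equation}\label{eq:bessel}
 \ip{Sf}f:=\int_\CA|\ip f{\psi_a}|^2d\mu(a)\le\|f\|^2\qquad\text{for all }f\in\hh ,
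\end{equation}
which defines the frame operator $0\preceq S\preceq1$.
The family is a Parseval frame if $S=1$.
Every continuous frame becomes Parseval after applying the inverse square root of its frame operator.

We use two standard facts about a Poisson process $\eta$ on $\CA$ with intensity $\mu$.
Points are always counted with multiplicity, and $\eta+a$ denotes $\eta$ with the point $a$ added.
The first fact is the Mecke formula \cite[Theorem 4.1]{LPbook}: for measurable $\Phi\ge0$,
\begin{equation}\label{eq:mecke}
 \E\sum_{a\in\eta}\Phi(\eta,a)=\int_\CA\E\,\Phi(\eta+a,a)\,d\mu(a).
\end{equation}
The second is the Fock space isometry.
For a bounded measurable function $F$ of $\eta$, with values in $\C^n$, and a finite configuration $\gamma=\{a_1,\dots,a_k\}$, let
\[
 \nabla_aF(\eta):=F(\eta+a)-F(\eta),\qquad \hF(\gamma):=\E\,\nabla_{a_1}\cdots\nabla_{a_k}F(\eta),\qquad \hF(\emptyset):=\E F(\eta).
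\]
Let $\Lambda$ be the measure on finite configurations which equals $\mu^{\otimes k}/k!$ on those with $k$ points.
Then \cite[Theorem 1.1]{LP}, applied to each coordinate, gives
\begin{equation}\label{eq:fock}
 \E\ip{BF}{F}=\int\ip{B\hF(\gamma)}{\hF(\gamma)}\,d\Lambda(\gamma)
\end{equation}
for every deterministic matrix $B$.
Directly from the definitions, $\widehat{\nabla_aF}(\gamma)=\hF(\gamma+a)$, and for $\Phi\ge0$
\begin{equation}\label{eq:shift}
 \iint\Phi(\gamma,a)\,d\mu(a)\,d\Lambda(\gamma)=\int\sum_{a\in\gamma}\Phi(\gamma-a,a)\,d\Lambda(\gamma).
\end{equation}

\section{Monte Carlo frames}\label{sec:frames}

\begin{dfn}[deficit]
For $L>0$, let $\eta$ be a Poisson process with intensity $L\mu$.
We call $\{L^{-1/2}\psi_a:a\in\eta\}$ the \emph{Monte Carlo frame} at rate $L$. Its energy form and its \emph{deficit} are
\[
 \hS_L(f):=\frac1L\sum_{a\in\eta}|\ip f{\psi_a}|^2\in[0,\infty],\qquad
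 \Delta_L:=\sup_{\|f\|\le1}\big(\ip{Sf}f-\hS_L(f)\big)\in[0,1].
\]
If $\mu$ is a probability measure, $\Delta_N^\iid$ is defined in the same way,
with $L=N$ and with $N$ independent points of law $\mu$ in place of $\eta$.
\end{dfn}

The deficit is the supremum of a jointly measurable function over a Polish space,
so it is measurable for the completed probability space.
For a Parseval frame, $1-\Delta_L$ is the lower frame bound of the sample, capped at $1$.
Importance sampling is included: replacing $\mu$ by $m\mu$ and $\psi_a$ by $m(a)^{-1/2}\psi_a$,
for a positive density $m$, does not change $S$.

\begin{dfn}[exposure]
The \emph{exposure} of the family is the function $D:(0,\infty)\to[0,1]$ defined by \eqref{eq:D},
where $E$ ranges over the subspaces of $\hh$.
It is nonincreasing, and we write $D(\infty)$ for its limit.
\end{dfn}

The role of $E$ is to count signals.
A set containing $r$ sample points on average is missed with probability $e^{-r}$.
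Hence it is dangerous only if there are about $e^r$ essentially different signals concentrated on sets of this size.

\begin{ex}[moment conditions]\label{ex:moments}
Let $\dim\hh=n$, and suppose that $\int|\ip f{\psi_a}|^qd\mu\le B^{q/2-1}$ for some $q>2$ and all unit $f$.
Only $k\le n$ contributes to \eqref{eq:D}. If $\|\psi_a\|^2\le R$ for all $a$, Markov's inequality gives
\begin{equation}\label{eq:moments}
 D(s)\le\big(B\log(en)/s\big)^{q/2-1}\qquad\text{for }s\ge R .
\end{equation}
Moreover $D(s)=0$ for $s\ge R\log(en)$.
If the norms are unbounded, the spikes have measure at most $n/s$,
and by H\"older's inequality they add at most $(Bn/s)^{1-2/q}$ to the right-hand side of \eqref{eq:moments}.
\end{ex}

\begin{ex}[an intermediate limit]\label{ex:limit}
Let $(e_j)_{j\ge1}$ be an orthonormal basis and $0\le\theta\le1$.
Give mass $1$ to each vector $\sqrt\theta\,e_j$, and mass $j$ to each vector $\sqrt{(1-\theta)/j}\,e_j$.
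This is a Parseval frame with $D(s)=\theta$ for all $s\ge1$.
The upper bound follows by taking $E=\operatorname{span}\{e_1,\dots,e_{k-1}\}$.
For the lower bound, note that $e_j$ is asymptotically orthogonal to any finite dimensional $E$.
\end{ex}

\section{Comparison with other sampling results}\label{sec:comparison}

A first group of results controls the sample through the longest frame element.
It goes back to Rudelson \cite{Rud} and to the matrix Chernoff inequality \cite{Tro12},
and underlies the analysis of least squares \cite{CDL} and of sampling recovery in reproducing kernel Hilbert spaces \cite{KU21}.
A second group, due to Srivastava and Vershynin \cite{SV}, Koltchinskii and Mendelson \cite{KM}, Oliveira \cite{Oli} and Yaskov \cite{Yas},
uses moment or small-ball assumptions on the marginals $\ip f{\psi_a}$.
It requires a number of samples proportional to $n$, with a factor that grows as the marginals become more concentrated.
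Example \ref{ex:moments} shows that our criterion contains the sample sizes $R\log n$ and $Bn$ typical of the two groups,
although not their dependence on the accuracy.
The idea of asking that the energy of a signal survive the removal of a small set appears in Mendelson's stable lower bounds \cite{Men}.

The strongest general estimates we know are Tropp's comparison theorems \cite{Tro25,Tro26}.
They bound the smallest eigenvalue from below by that of a Gaussian matrix built from the fourth moments of $\psi_a$, up to an error term.
The Gaussian matrix is then analyzed separately, for instance by intrinsic freeness \cite{BBvH};
see also the universality principle of \cite{BvH}.
When they apply, these methods can give sharp constants, which ours does not.
They are not characterizations, however:
fourth moments may be dominated by an arbitrarily small fraction of the energy, or be infinite.

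Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} recently bounded the norms of Gaussian matrices
by representing them on Fock space and restricting to low degrees.
We also work on Fock space, but with a one-sided inequality valid in all degrees,
whose weights depend on the configuration and exploit the rank-one structure.
The supremum over $k$ in \eqref{eq:D} is analogous to the dimension-free formula of Lata{\l}a, van Handel and Youssef \cite{LvHY}
for the norm of a Gaussian matrix with independent entries.

For specific function spaces, holes are a familiar obstruction.
Bass and Gr\"ochenig \cite{BG} showed that Poisson sampling of bandlimited functions fails
when the intensity grows more slowly than logarithmically,
and Krieg and Sonnleitner \cite{KS} determined the quality of random points for Sobolev spaces.
If the points may be chosen dependently, the picture changes.
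Every bounded continuous frame can be discretized \cite{FS}, by the solution of the Kadison--Singer problem \cite{MSS},
and constructive selections are available in reproducing kernel Hilbert spaces \cite{CDKU}.
Our result describes what can be achieved without such a choice.

\section{Stability of Monte Carlo frames}\label{sec:stability}

Replacing $(\mu,\psi_a)$ by $(L\mu,L^{-1/2}\psi_a)$ leaves $S$ and the deficit unchanged, and turns $D(s)$ into $D(Ls)$.
Until Theorem \ref{thm:main} we therefore take $L=1$, and write $\hS$ and $\Delta$.
When $\eta$ is finite, we identify $\hS$ with the operator $\sum_{a\in\eta}\psi_a\otimes\psi_a$.
Throughout, $0<\eps\le1/2$.

\paragraph{An uncertainty principle}
We first suppose that there are no spikes, and that capping the coefficients of a signal costs a controlled amount of energy.
Precisely, let $A$ be a bounded, positive, injective operator with an orthonormal basis of eigenvectors,
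and let $W$ be bounded and self-adjoint. We assume
\begin{equation}\label{eq:H}
 \sup_a\|\psi_a\|\le\eps,\qquad
 \int_\CA\big(|\ip f{\psi_a}|^2-\ip{Af}f\big)_+\,d\mu(a)\le\ip{Wf}f\quad\text{for all }f\in\hh .
\end{equation}

\begin{prop}\label{prop:uncertainty}
Assume \eqref{eq:H}, with $\dim\hh<\infty$ and $\mu(\CA)<\infty$.
Then every bounded measurable $\hh$-valued function $F$ of $\eta$ satisfies
\[
 \E\ip{(\hS-S+W+4\eps)F}{F}+\frac1\eps\,\E\int_\CA\ip{A\nabla_aF}{\nabla_aF}\,d\mu(a)\ \ge\ 0 .
\]
\end{prop}

\begin{proof}
Lemma \ref{lem:hardy} provides, for each finite configuration $\gamma$, an operator $C_\gamma\succeq0$ of trace at most $|\gamma|$
such that the weights $h(\gamma,a):=2\|\psi_a\|^2+\ip{C_\gamma\psi_a}{\psi_a}$ satisfy
\begin{equation}\label{eq:hardy}
 \sum_{a\in\gamma}\frac{|\ip f{\psi_a}|^2}{h(\gamma-a,a)}\le2\|f\|^2\qquad\text{for all }f\in\hh .
\end{equation}
Here points with $\psi_a=0$ are ignored in defining $C_\gamma$, and are omitted from all sums and integrals involving $h$.
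Put
\[
 x(\gamma,a):=\ip{\hF(\gamma)}{\psi_a},\qquad y(\gamma,a):=\ip{\hF(\gamma+a)}{\psi_a}.
\]
Since $F(\eta+a)=F(\eta)+\nabla_aF(\eta)$, formulas \eqref{eq:mecke} and \eqref{eq:fock} give
\[
 \E\ip{\hS F}F=\int\E\,|\ip{F(\eta+a)}{\psi_a}|^2d\mu(a)=\iint|x+y|^2\,d\mu\,d\Lambda .
\]
For every $\beta>0$ we have $|x+y|^2\ge\frac\beta{1+\beta}|x|^2-\beta|y|^2$. Choosing $\beta=\eps/h(\gamma,a)$, we get
\begin{equation}\label{eq:split}
 \E\ip{\hS F}F\ge\iint\frac{|x|^2}{1+h/\eps}\,d\mu\,d\Lambda-\eps\iint\frac{|y|^2}{h}\,d\mu\,d\Lambda .
\end{equation}
By \eqref{eq:shift}, \eqref{eq:hardy} and \eqref{eq:fock},
\[
 \iint\frac{|y|^2}h\,d\mu\,d\Lambda=\int\sum_{a\in\gamma}\frac{|\ip{\hF(\gamma)}{\psi_a}|^2}{h(\gamma-a,a)}\,d\Lambda(\gamma)\le2\,\E\|F\|^2 .
\]
For the first integral in \eqref{eq:split}, fix $\gamma$ and set
\[
 f:=\hF(\gamma),\qquad\nu:=\ip{Af}f,\qquad z(a):=\ip{C_\gamma\psi_a}{\psi_a}/\eps .
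\]
Then $h/\eps\le2\eps+z$. Using $\frac1{1+z}+z\ge1$, we obtain
\[
 \frac{|x|^2}{1+h/\eps}\ge\frac{|x|^2}{1+z}-2\eps|x|^2\ge\min\{|x|^2,\nu\}-\nu z-2\eps|x|^2 .
\]
Now $\int z\,d\mu=\tr(C_\gamma S)/\eps\le|\gamma|/\eps$, while $\int\min\{|x|^2,\nu\}\,d\mu\ge\ip{(S-W)f}f$ by \eqref{eq:H}. Hence
\[
 \int\frac{|x|^2}{1+h/\eps}\,d\mu\ge\ip{(S-W-2\eps)\hF(\gamma)}{\hF(\gamma)}-\frac{|\gamma|}\eps\ip{A\hF(\gamma)}{\hF(\gamma)} .
\]
It remains to integrate in $\gamma$, and to note that \eqref{eq:fock} and \eqref{eq:shift} give
\[
 \int|\gamma|\,\ip{A\hF(\gamma)}{\hF(\gamma)}\,d\Lambda(\gamma)=\E\int\ip{A\nabla_aF}{\nabla_aF}\,d\mu(a).\qedhere
\]
\end{proof}

\paragraph{Upper bound on the deficit}
We apply the uncertainty principle to a matrix exponential, in the manner of Herbst's argument \cite{Led}.
The inverse temperature is an operator, which allows us to treat all values of $k$ in \eqref{eq:D} at once.

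\begin{prop}\label{prop:tail}
Assume \eqref{eq:H}. Then, with probability at least $1-\tr\exp(-\eps^3A^{-1})$,
\[
 \ip{Sf}f-\hS(f)\le\ip{Wf}f+6\eps\|f\|^2\qquad\text{for all }f\in\hh .
\]
\end{prop}

\begin{proof}
Suppose first that $\dim\hh$ and $\mu(\CA)$ are finite. Define
\[
 Y:=\hS-S+W+5\eps,\qquad\Theta:=\eps^2A^{-1},\qquad H_r:=\Theta^{1/2}(rY+\eps)\Theta^{1/2}\quad(0\le r\le1),
\]
and let $G:=\Theta^{1/2}e^{-H_r/2}$.
Since $\hS\succeq0$, the matrices $e^{-H_r}$ are uniformly bounded, and $\|Y\|$ is integrable. Therefore
\[
 \frac d{dr}\,\E\tr e^{-H_r}=-\E\tr(G^*YG).
\]
We apply Proposition \ref{prop:uncertainty} to each column of $G$ and add up.
Since $\eps^{-1}\Theta^{1/2}A\Theta^{1/2}=\eps$, this gives
\begin{equation}\label{eq:herbst}
 \E\tr(G^*YG)\ge\eps\,\E\tr(G^*G)-\eps\,\E\int\big\|\nabla_ae^{-H_r/2}\big\|_\HS^2\,d\mu(a).
\end{equation}
Adding the point $a$ to $\eta$ adds $r\,\Theta^{1/2}(\psi_a\otimes\psi_a)\Theta^{1/2}\succeq0$ to $H_r$.
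By Lemma \ref{lem:GT} and $S\preceq1$,
\[
 \int\big\|\nabla_ae^{-H_r/2}\big\|_\HS^2\,d\mu(a)\le\tr\big(e^{-H_r}\Theta^{1/2}S\Theta^{1/2}\big)\le\tr(e^{-H_r}\Theta)=\tr(G^*G).
\]
Thus the right-hand side of \eqref{eq:herbst} is nonnegative, and
\[
 \E\tr e^{-H_1}\le\tr e^{-H_0}=\tr\exp(-\eps^3A^{-1}).
\]
If the conclusion fails, then $Y+\eps$ has a negative eigenvalue.
So does $H_1$, and hence $\tr e^{-H_1}>1$. Markov's inequality settles this case.

Next let $\mu$ be finite and $\hh$ arbitrary, and let $P_n$ be the projection onto the span of the first $n$ eigenvectors of $A$.
On the range of $P_n$, the family $P_n\psi_a$ satisfies \eqref{eq:H} with the compressions of $A$ and $W$.
The corresponding events decrease with $n$, and each has at least the stated probability.
Since $\hS$ has finite rank, on their intersection the inequality extends to $\hh$ by continuity.

Finally, exhaust $\CA$ by increasing sets $\CA_m$ of finite measure, and let $S_m$ and $\hS_m$ be the restrictions of $S$ and $\hS$ to $\CA_m$.
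Condition \eqref{eq:H} is inherited by $\mu|_{\CA_m}$.
By Fatou's lemma, with at least the stated probability we have $S_m-\hS_m\preceq W+6\eps$ for infinitely many $m$.
On this event, fix any $f$ and let $m\to\infty$, using monotone convergence in both terms.
\end{proof}

\begin{prop}\label{prop:upper}
Let $t\ge0$ and $s:=\eps^5/(2t+4)$. Then $\Delta\le D(s)+10\eps$ with probability at least $1-e^{-t}$.
\end{prop}

\begin{proof}
Fix $d>D(s)$. Let $\CA':=\{a:\|\psi_a\|^2\le s\}$, and let $S'$ be the frame operator of the family restricted to $\CA'$.
For $\nu>0$ put
\[
 \ell_\nu(f):=\ip{Sf}f-\int_{\CA'}\min\{|\ip f{\psi_a}|^2,\nu\}\,d\mu
 =\ip{(S-S')f}f+\int_{\CA'}\big(|\ip f{\psi_a}|^2-\nu\big)_+d\mu .
\]
The first expression is a difference of squares of two $1$-Lipschitz functions vanishing at $0$.
Hence $\ell_\nu$ is $4$-Lipschitz on the unit ball.

For $j\ge0$, take $k=\lceil e^{2^j-1}\rceil$ in \eqref{eq:D}, so that $\log(ek)\ge2^j$.
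We find subspaces $E_j$, with $E_0=\{0\}$ and $\dim E_j<e^{2^j-1}$, such that
\begin{equation}\label{eq:level}
 \ell_\nu(f)\le d\qquad\text{whenever}\quad f\perp E_j,\quad\|f\|\le1,\quad\nu\ge2^{-j}s .
\end{equation}
Let $(e_j)_{j\ge1}$ be a sequence with dense span in $\hh$.
Let $P_j$ be the projection onto $E_1+\dots+E_j+\operatorname{span}\{e_1,\dots,e_j\}$, with $P_0=0$, and let $Q_j:=P_j-P_{j-1}$.
Then $Q_j$ has rank at most $e^{2^j}$. We define
\[
 A:=\frac{2s}{\eps^2}\sum_{j\ge1}2^{-j}Q_j .
\]
Given a unit vector $f$, put $\nu:=\ip{Af}f>0$, and let $j\ge0$ be the least integer with $2^{-j}s\le\nu$. If $j\ge1$, then
\[
 2s\eps^{-2}2^{-j}\|P_jf\|^2\le\nu<2^{1-j}s .
\]
So $\|P_jf\|\le\eps$ in all cases, and \eqref{eq:level} gives
\[
 \ell_\nu(f)\le\ell_\nu(f-P_jf)+4\eps\le d+4\eps .
\]
By homogeneity, and since $s\le\eps^2$, the family restricted to $\CA'$ satisfies \eqref{eq:H} with $W=d+4\eps-(S-S')$.

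We apply Proposition \ref{prop:tail} to this family. The sample points outside $\CA'$ only increase $\hS$.
Hence $\Delta\le d+10\eps$, except on an event of probability at most
\[
 \tr\exp(-\eps^3A^{-1})\le\sum_{j\ge1}e^{2^j}e^{-(t+2)2^j}\le e^{-t}.
\]
To conclude, let $d$ decrease to $D(s)$.
\end{proof}

\paragraph{Lower bound on the deficit}
We now show that the exposed energy is really lost. Set $M:=\eps^{-4}$.
The first lemma cancels the spikes by a small random correction of the signal.

\begin{lem}\label{lem:spikes}
Let $\|f\|\le1$ and $\mu(B)<\infty$, and suppose that
\[
 \int_{B\cup\{\|\psi_a\|^2>M\}}|\ip f{\psi_a}|^2d\mu(a)>d .
\]
Then $\E[\Delta\mid\eta(B)=0]\ge d-5\eps$.
\end{lem}

\begin{proof}
Choose a set $X\subset\{\|\psi_a\|^2>M\}\setminus B$ of finite measure such that the integral over $B\cup X$ still exceeds $d$.
Conditionally on $\eta(B)=0$, the process is Poisson with intensity $\mu|_{B^c}$.
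All expectations below refer to this law. Define
\[
 c(\eta):=\sum_{a\in\eta,\ a\in X}\frac{\ip f{\psi_a}}{\|\psi_a\|^2}\,\psi_a .
\]
The Cauchy--Schwarz inequality and \eqref{eq:bessel} give $\|\E c\|\le1/M$, and
\[
 \E\|c-\E c\|^2=\int_X\frac{|\ip f{\psi_a}|^2}{\|\psi_a\|^2}\,d\mu(a)\le\frac1M .
\]
Hence $\zeta:=(\E\|c\|^2)^{1/2}\le\sqrt2\,\eps^2$. The correction is designed so that
\[
 \ip{f-c(\eta+a)}{\psi_a}=\mathbf 1_{X^c}(a)\ip f{\psi_a}-\ip{c(\eta)}{\psi_a}.
\]
By \eqref{eq:mecke}, the triangle inequality in $L^2$ and \eqref{eq:bessel}, it follows that
\[
 \E\,\hS(f-c)\le\Big(\Big(\int_{(B\cup X)^c}|\ip f{\psi_a}|^2d\mu\Big)^{1/2}+\zeta\Big)^2\le\ip{Sf}f-d+2\zeta+\zeta^2 .
\]
On the other hand, $\E\ip{S(f-c)}{f-c}\ge\ip{Sf}f-2\zeta$. Since $0\le\Delta\le1$, we also have
\[
 \ip{S(f-c)}{f-c}-\hS(f-c)\le\Delta\|f-c\|^2\le\Delta+2\|c\|+\|c\|^2 .
\]
Taking expectations, $\E\Delta\ge d-6\zeta-2\zeta^2\ge d-5\eps$.
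\end{proof}

The second lemma removes the conditioning when there are many potential holes.

\begin{lem}\label{lem:holes}
Let $B_1,\dots,B_m$ satisfy $\mu(B_j)\le r$ and $\mu(B_j\cap B_l)\le\eps^2$ for $j\ne l$, where $m\ge e^r/\eps^2$. Then
\[
 \E\Delta\ge\min_j\E[\Delta\mid\eta(B_j)=0]-2\eps .
\]
\end{lem}

\begin{proof}
Let $\xi:=\frac1m\sum_je^{\mu(B_j)}\mathbf 1_{\{\eta(B_j)=0\}}$. Then $\E\xi=1$ and
\[
 \E\xi^2=\frac1{m^2}\sum_{j,l}e^{\mu(B_j\cap B_l)}\le\frac{e^r}m+e^{\eps^2}\le1+4\eps^2 .
\]
The quantity $\E[\Delta\xi]$ is the average of the conditional expectations in the statement,
and it differs from $\E\Delta$ by at most $\E|\xi-1|\le2\eps$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\E\Delta\ge D(\eps^{-4})-7\eps$.
\end{prop}

\begin{proof}
Fix $d<D(M)$, and choose $k$ for which the infimum in \eqref{eq:D} exceeds $d$. Put $r:=\log(ek)/M$ and
\[
 B_f:=\{a:\|\psi_a\|^2\le M,\ |\ip f{\psi_a}|^2>1/r\}.
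\]
Then $\mu(B_f)\le r$ for $\|f\|\le1$.
By the choice of $k$, every subspace of dimension less than $k$ is orthogonal to some $f$
which satisfies the hypothesis of Lemma \ref{lem:spikes} with $B=B_f$. We call such an $f$ \emph{exposed}.

If $r\le\eps$, take any exposed $f$.
The set $B_f$ is missed with probability at least $1-\eps$, and so $\E\Delta\ge d-6\eps$.

If $r>\eps$, let $m:=\lceil e^r/\eps^2\rceil$. We choose exposed signals $f_1,\dots,f_m$ one after the other.
Write $B_j:=B_{f_j}$ and $T_j:=\int_{B_j}\psi_a\otimes\psi_a\,d\mu$.
Since $\tr T_j\le Mr$, the operator $T_j$ has at most $Mr^2/\eps^2$ eigenvalues larger than $\eps^2/r$.
We take $f_l$ orthogonal to the corresponding eigenvectors of $T_1,\dots,T_{l-1}$.
This is possible: $y:=Mr$ exceeds $\eps^{-3}\ge8$ and $M\ge16$, so the number of constraints is at most
\[
 (m-1)Mr^2/\eps^2\le e^{y/M}y^2<e^{y-1}=k .
\]
For $j<l$ we then have
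\[
 \mu(B_j\cap B_l)\le r\int_{B_j}|\ip{f_l}{\psi_a}|^2d\mu=r\ip{T_jf_l}{f_l}\le\eps^2 .
\]
Lemmas \ref{lem:spikes} and \ref{lem:holes} give $\E\Delta\ge d-7\eps$. To conclude, let $d$ increase to $D(M)$.
\end{proof}

\paragraph{The stability threshold}
We can now restore the sampling rate and put the two bounds together.

\begin{thm}\label{thm:main}
Assume \eqref{eq:bessel}. For all $L>0$, $0<\eps\le1/2$ and $t\ge0$,
\begin{gather}
 D(\eps^{-4}L)-7\eps\ \le\ \E\Delta_L\ \le\ D(\eps^8L)+11\eps,\label{eq:main-mean}\\
 \PP\Big(\Delta_L>D\Big(\frac{\eps^5L}{2t+4}\Big)+10\eps\Big)\le e^{-t}.\label{eq:main-tail}
\end{gather}
If $\mu$ is a probability measure and $L=N$ is an integer, then $|\E\Delta_N^\iid-\E\Delta_N|\le N^{-1/2}$,
and \eqref{eq:main-tail} holds for $\Delta_N^\iid$ with $2e^{-t}$ in place of $e^{-t}$.
\end{thm}

\begin{proof}
After rescaling, \eqref{eq:main-tail} is Proposition \ref{prop:upper},
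and the lower bound in \eqref{eq:main-mean} is Proposition \ref{prop:lower}.
For the upper bound take $t=\log(1/\eps)$, and use $\Delta_L\le1$ and $2t+4\le\eps^{-3}$.

For the last statement, let $a_1,a_2,\dots$ be independent with law $\mu$, and set
\[
 \delta(n):=\sup_{\|f\|\le1}\Big(\ip{Sf}f-\frac1N\sum_{k\le n}|\ip f{\psi_{a_k}}|^2\Big).
\]
Then $\Delta_N^\iid=\delta(N)$, and $\Delta_N$ has the law of $\delta(N')$, where $N'$ is an independent Poisson variable of mean $N$.
The sequence $\delta(n)$ is nonincreasing.
Testing $\delta(n+1)$ on an almost optimal $f$ for $\delta(n)$, which is independent of $a_{n+1}$,
gives $\E\delta(n+1)\ge\E\delta(n)-1/N$.
Hence the two expectations differ by at most $\E|N'-N|/N\le N^{-1/2}$.
Finally $\PP(N'\le N)\ge1/2$, and therefore $\PP(\delta(N)>x)\le2\,\PP(\delta(N')>x)$ for every $x$.
\end{proof}

For an isotropic random vector in $\C^n$, the number $1-\Delta_N^\iid$ is the smallest eigenvalue of the sample covariance matrix, capped at $1$.
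Theorem \ref{thm:main} then shows that this eigenvalue stays away from $0$
exactly when $D$ stays away from $1$ at a constant multiple of $N$, with constants independent of the distribution and of $n$.
In infinite dimension, it settles the stochastic discretization problem for the lower frame bound.

\begin{cor}\label{cor:discretization}
Let $\{\psi_a\}$ be a Parseval frame. Then $\E|\Delta_L-D(\infty)|\to0$ as $L\to\infty$, and the following alternative holds.
\begin{enumerate}
\item[(a)] If $D(\infty)=1$, then for every $L$ the Monte Carlo frame almost surely has no positive lower frame bound.
\item[(b)] If $D(\infty)<1$, then every $c<1-D(\infty)$ is a lower frame bound on all of $\hh$,
except with probability exponentially small as $L\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Letting $\eps\to0$ in \eqref{eq:main-mean} gives $\E\Delta_L\ge D(\infty)$ for every $L$, which proves (a).
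Given $\delta>0$, fix $\eps$ and $s$ such that $D(s)+10\eps\le D(\infty)+\delta$.
For large $L$, apply \eqref{eq:main-tail} with $2t+4=\eps^5L/s$.
This shows that $\PP(\Delta_L>D(\infty)+\delta)$ decays exponentially in $L$, which proves (b).
It also gives $\E|\Delta_L-D(\infty)|\le2\,\E(\Delta_L-D(\infty))_+\to0$.
\end{proof}

\begin{rmk}
By Example \ref{ex:limit}, the limit $D(\infty)$ can be any number in $[0,1]$.
The form $\hS_L$ is closed, and it is almost surely finite on a dense set.
When it is bounded below by $c>0$, it therefore defines a self-adjoint operator with bounded inverse,
and $\{L^{-1/2}\hS_L^{-1/2}\psi_a:a\in\eta\}$ is a Parseval frame of the whole space $\hh$.
No upper frame bound is needed for this.
\end{rmk}

\section{Monte Carlo wavelets}\label{sec:mcw}

We return to the setting of \cite{DKNRV}.
Let $\hh$ be a separable reproducing kernel Hilbert space on a probability space $(\xx,\rho)$, with bounded measurable kernel $K$,
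and let $x_1,\dots,x_N\sim\rho$ be independent. Put $K_x:=K(\cdot,x)$ and
\[
 T:=\int_\xx K_x\otimes K_x\,d\rho(x),\qquad\hT:=\frac1N\sum_{k=1}^NK_{x_k}\otimes K_{x_k}.
\]
We use the Tikhonov filters $G_j\ge0$, defined by $\sum_{j\le\tau}G_j(\lambda)^2=(\lambda+1/\tau)^{-1}$ for integers $\tau\ge1$ and $G_0=0$.
The continuous wavelets are $\psi_{j,x}:=G_j(T)K_x$, and the Monte Carlo wavelets are $\widehat\psi_{j,k}:=G_j(\hT)K_{x_k}$.

\paragraph{Resolution}
The energy of a signal which is not captured by the first $\tau$ scales is
\[
 R_\tau(f):=\|f\|_\hh^2-\sum_{j\le\tau}\int_\xx|\ip f{\psi_{j,x}}_\hh|^2d\rho(x)=\ip{(1+\tau T)^{-1}f}f_\hh .
\]
Its Monte Carlo counterpart is $\widehat R_\tau(f):=\ip{(1+\tau\hT)^{-1}f}f_\hh$.
The sample resolves the scale $\tau$ if $\widehat R_\tau$ is at most a constant times $R_\tau$.
To decide when this happens, let
\[
 \|h\|_\tau^2:=\|h\|_\rho^2+\tau^{-1}\|h\|_\hh^2,\qquad\kappa_\tau(x):=\sup_{\|h\|_\tau\le1}|h(x)|^2,
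\]
and define
\[
 D_\tau(s):=\sup_{k\ge1}\ \inf_{\operatorname{codim}F<k}\ \sup_{\substack{h\in F\\ \|h\|_\tau\le1}}\
 \int_{\{\kappa_\tau>s\}\cup\{|h|^2>s/\log(ek)\}}|h|^2\,d\rho ,
\]
where $F$ ranges over the closed subspaces of $\hh$.
Given values $y_1,\dots,y_N$, the wavelet reconstruction is
\[
 \widehat f_\tau:=\sum_{j\le\tau}G_j(\hT)^2\,\frac1N\sum_{k=1}^Ny_kK_{x_k}.
\]
For $y_k=f(x_k)$, this is the expansion of $f$ in the first $\tau$ scales of the Monte Carlo frame.

\begin{thm}\label{thm:wavelets}
Let $\Delta_{\tau,N}\in[0,1)$ be the least nonnegative number such that $(1-\Delta_{\tau,N})\widehat R_\tau\le R_\tau$ on $\hh$.
\begin{enumerate}
\item[(a)] For $0<\eps\le1/2$,
\[
 D_\tau(\eps^{-4}N)-7\eps-N^{-1/2}\le\E\Delta_{\tau,N}\le D_\tau(\eps^8N)+11\eps+N^{-1/2}.
\]
Moreover, $\Delta_{\tau,N}\le D_\tau\big(\eps^5N/(2t+4)\big)+10\eps$ with probability at least $1-2e^{-t}$.
\item[(b)] Whenever $\|f\|_\hh\le1$ and $\frac1N\sum_k|y_k-f(x_k)|^2\le1/\tau$, we have
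\[
 \|f-\widehat f_\tau\|_\rho^2\le\frac2{\tau(1-\Delta_{\tau,N})}.
\]
\item[(c)] Over the same pairs $(f,y)$, every reconstruction method using the points $x_1,\dots,x_N$
has worst-case squared error in $\|\cdot\|_\rho$ at least
\[
 \frac{\Delta_{\tau,N}}{\tau(1-\Delta_{\tau,N})}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Write $\lambda:=1/\tau$ and $\Delta:=\Delta_{\tau,N}$.
Inversion reverses the operator order, so $1-\Delta$ is the largest $c\le1$ such that $\hT+\lambda\succeq c(T+\lambda)$, that is,
\begin{equation}\label{eq:sampling}
 \|h\|_N^2+\lambda\|h\|_\hh^2\ge c\,\|h\|_\tau^2\qquad\text{for all }h\in\hh .
\end{equation}
Consider the family $\psi_x:=(T+\lambda)^{-1/2}K_x$ on $(\xx,\rho)$. Its frame operator is $T(T+\lambda)^{-1}\preceq1$.
With $h:=(T+\lambda)^{-1/2}f$, we have
\[
 \ip f{\psi_x}_\hh=h(x),\qquad\|f\|_\hh=\|h\|_\tau,\qquad\|\psi_x\|_\hh^2=\kappa_\tau(x).
\]
Thus its exposure is $D_\tau$ and its deficit is $\Delta$, and (a) follows from Theorem \ref{thm:main}.

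The function $\widehat f_\tau$ minimizes the quadratic functional $J(g):=\frac1N\sum_k|g(x_k)-y_k|^2+\lambda\|g\|_\hh^2$.
Hence $h:=f-\widehat f_\tau$ satisfies
\[
 \|h\|_N^2+\lambda\|h\|_\hh^2=J(f)-J(\widehat f_\tau)\le2\lambda ,
\]
and (b) follows from \eqref{eq:sampling}.

For (c) we may assume $\Delta>0$. Take $h$ almost extremal in \eqref{eq:sampling}, normalized by $\|h\|_N^2+\lambda\|h\|_\hh^2=\lambda$.
Both $h$ and $-h$ are admissible for the data $y=0$, so every method has error at least $\|h\|_\rho$ on one of them.
Finally, $\|h\|_\rho^2\ge\|h\|_\tau^2-\lambda$, and $\|h\|_\tau^2$ can be taken arbitrarily close to $\lambda/(1-\Delta)$.
\end{proof}

Hence the accuracy $\tau^{-1/2}$ can be reached stably from $N$ random samples
exactly when $D_\tau$ stays away from $1$ at a constant multiple of $N$,
and in that case Monte Carlo wavelets reach it.

\paragraph{Frequency bands}
We close with the example of Section \ref{sec:bands}. All constants here may depend on $\xx$.

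\begin{proof}[Proof of Proposition \ref{prop:bands}]
Let $\psi_x$ be the reproducing kernel of $V\subset L^2(\xx;\rho)$ at $x$. This is a Parseval frame of $V$.
Put $n:=\dim V$, $R:=\omega^{d-1}w$, $B:=\omega^{(d-1)/2}w^{(d+1)/2}$ and $q:=2(d+1)/(d-1)$.

(a) Sogge's estimates \cite{Sog} state that a function $g$ with frequencies in $[m,m+1]$, $m\ge1$, satisfies
\[
 \|g\|_{L^q}\lesssim m^{1/q}\|g\|_\rho,\qquad\|g\|_{L^\infty}\lesssim m^{(d-1)/2}\|g\|_\rho .
\]
Split the band into $O(w)$ unit bands and use the Cauchy--Schwarz inequality.
This gives $\|\psi_x\|^2\lesssim R$, hence $n\lesssim R$, and
\[
 \|f\|_{L^q}^q\lesssim\omega w^{q/2}=B^{q/2-1}\qquad\text{for unit }f\in V .
\]
By \eqref{eq:moments}, $D(s)\le1/4$ when $s$ is a large multiple of $N_*$. We apply Theorem \ref{thm:main} with $\eps=1/40$.

(b) For large $w$, counting lattice points gives $n\asymp R$.
If $N<n$, some nonzero $f\in V$ vanishes on the sample.
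Otherwise, by taking $C$ large we may assume that $N$ and $\omega$ are large, and that $N\le\theta B\log\omega$ with $\theta$ as small as we wish.

The band contains a box of frequencies with sides of order $w,\sqrt{\omega w},\dots,\sqrt{\omega w}$, and so with order $B$ lattice points.
The normalized Dirichlet kernel of this box has more than $9/10$ of its energy on a rectangle of measure $O(1/B)$.
This rectangle has $m\gtrsim B\ge\omega^{1/2}$ disjoint translates, each containing $r=O(\theta\log\omega)$ sample points on average.
For $\eps=1/100$, small $\theta$ and large $\omega$, we have $m\ge e^r/\eps^2$.
Lemmas \ref{lem:spikes} and \ref{lem:holes}, applied to the translated kernels at rate $N$, give $\E\Delta_N\ge9/10-7\eps$.
Therefore $\E\Delta_N^\iid\ge3/4$, by the last part of Theorem \ref{thm:main}.

(c) All frequencies are at most $2\omega$, so the unit vector $n^{-1/2}\psi_y$ has squared modulus at least $n/4$
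within distance $1/(2\omega)$ of $y$.
There are order $\omega^d$ disjoint balls of this radius, each containing order $w/\omega$ sample points on average.
Take $m:=\lfloor\theta\log\omega/\log\log\omega\rfloor$ with $\theta$ small.
For large $\omega$, a given ball contains at least $m$ points with probability at least $(c\,w/(m\omega))^m\ge\omega^{-d/2}$.
These events are pairwise negatively correlated, so by Chebyshev's inequality one of them occurs with probability tending to one.
The corresponding unit vector satisfies $\|f\|_N^2\ge mn/(4N)\gtrsim m$.
\end{proof}

\section{Concluding remarks and future directions}\label{sec:conclusions}

We have shown that the lower frame bound of an independent sample is governed by two elementary effects, spikes and holes,
for every frame and in every dimension.
This gives the stable sample size for an arbitrary distribution,
a criterion for random discretization on the whole space,
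and the resolution of Monte Carlo wavelets for an arbitrary kernel.

Some questions are left open.
The powers of $\eps$ in Theorem \ref{thm:main} are not optimized,
and the theorem locates the threshold up to a constant factor rather than sharply.
Since the error is additive, lower frame bounds close to zero are determined only with a polynomial loss in the sampling rate.
For the same reason, the necessity statement in Theorem \ref{thm:wavelets} concerns methods that tolerate perturbed data;
interpolation of exact data can do better.
Finally, it would be interesting to know whether a sample with small deficit always contains a weighted subfamily
that is nearly tight without any normalization.

\appendix
\section{Appendix}

The following lemma is a Hardy inequality with several singularities.
We obtain it by the classical ground state argument, applied to a Gaussian measure tilted by a polynomial.

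\begin{lem}\label{lem:hardy}
To every finite family $\gamma$ of nonzero vectors of $\C^n$, with repetitions allowed,
one can associate an operator $C_\gamma\succeq0$ with $\tr C_\gamma=|\gamma|$, depending continuously and symmetrically on the vectors, such that
\[
 \sum_{u\in\gamma}\frac{|\ip fu|^2}{2\|u\|^2+\ip{C_{\gamma-u}u}u}\le2\|f\|^2\qquad\text{for all }f\in\C^n .
\]
\end{lem}

\begin{proof}
Let $G$ be a random $2\times n$ complex matrix with density $\pi^{-2n}e^{-\|G\|_\HS^2}$. For $\gamma=\{u_1,\dots,u_k\}$ define
\[
 P_\gamma(G):=\prod_{l=1}^k\|Gu_l\|^2,\qquad Z(\gamma):=\E P_\gamma(G)>0 .
\]
Expanding the product, $P_\gamma=\sum_{\iota\in\{1,2\}^k}|Q_\iota|^2$,
where $Q_\iota:=\prod_l(Gu_l)_{\iota(l)}$ is a homogeneous holomorphic polynomial of degree $k$.

For the inner product $\E\,Q\overline{Q'}$, the monomials $G^\beta$ are orthogonal with squared norm $\beta!$.
Hence the adjoint of multiplication by $G_{ij}$ is $\partial_{ij}:=\partial/\partial G_{ij}$.
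The commutation relations and Euler's identity give, for $Q$ holomorphic and homogeneous of degree $k$,
\[
 \E|(Gu)_iQ|^2=\|u\|^2\,\E|Q|^2+\E\Big|\sum_j\overline{u[j]}\,\partial_{ij}Q\Big|^2,\qquad
 \sum_{i,j}\E|\partial_{ij}Q|^2=k\,\E|Q|^2 .
\]
We define $C_\gamma$ by
\[
 \ip{C_\gamma u}u:=\frac1{Z(\gamma)}\sum_{i,\iota}\E\Big|\sum_j\overline{u[j]}\,\partial_{ij}Q_\iota\Big|^2 .
\]
Then $C_\gamma\succeq0$, $\tr C_\gamma=k$, and
\begin{equation}\label{eq:ratio}
 \frac{Z(\gamma+u)}{Z(\gamma)}=2\|u\|^2+\ip{C_\gamma u}u .
\end{equation}

Now fix a unit vector $f$.
For a function $\Phi$ of $G$, let $\mathcal L\Phi(G)$ be the Laplacian at $z=0$ of $z\mapsto\Phi(G+zf^*)$, where $z\in\C^2\simeq\mathbb R^4$.
Note that $(G+zf^*)u=Gu+\ip uf z$.
In $\mathbb R^4$, the Laplacian of $\log|y|^2$ is $4/|y|^2$ and that of $|y|^2$ is $8$.
Hence $\Phi:=P_\gamma\,e^{-\|G\|_\HS^2}$ satisfies, outside the null set where it vanishes,
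\[
 \mathcal L\Phi\ \ge\ \Phi\,\mathcal L\log\Phi=\Phi\,\Big(4\sum_{u\in\gamma}\frac{|\ip fu|^2}{\|Gu\|^2}-8\Big).
\]
Since $\Phi$ is a Schwartz function, $\mathcal L\Phi$ has Lebesgue integral zero. Integrating the inequality, we get
\[
 \sum_{u\in\gamma}|\ip fu|^2\,Z(\gamma-u)\le2Z(\gamma).
\]
We divide by $Z(\gamma)$ and use \eqref{eq:ratio}.
\end{proof}

\begin{lem}\label{lem:GT}
Let $H$ be a Hermitian matrix and $P\succeq0$. Then
\[
 \big\|e^{-(H+P)/2}-e^{-H/2}\big\|_\HS^2\le\tfrac12\tr(e^{-H}P).
\]
\end{lem}

\begin{proof}
The function $\varphi(r):=\tr e^{-H-rP}$ is convex and nonincreasing.
By the Golden--Thompson inequality $\tr e^{X+Y}\le\tr(e^Xe^Y)$ \cite[Section IX.3]{Bha},
we have $\tr(e^{-(H+P)/2}e^{-H/2})\ge\varphi(1/2)$.
Hence the left-hand side is at most
\[
 \varphi(0)+\varphi(1)-2\varphi(1/2)\le\varphi(0)-\varphi(1/2)\le-\tfrac12\varphi'(0)=\tfrac12\tr(e^{-H}P).\qedhere
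\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AAG} S.~T. Ali, J.-P. Antoine, J.-P. Gazeau, \emph{Coherent States, Wavelets, and Their Generalizations}, 2nd ed., Springer, 2014.

\bibitem{BBvH} A.~S. Bandeira, M.~T. Boedihardjo, R. van Handel, Matrix concentration inequalities and free probability, Invent. Math. 234 (2023).

\bibitem{BKNPW} A.~S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti, R. Wang, Matrix concentration and equivalent operators on Fock spaces, arXiv:2610.01982.

\bibitem{BG} R.~F. Bass, K. Gr\"ochenig, Random sampling of entire functions of exponential type in several variables, arXiv:0706.3818.

\bibitem{Bha} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{BvH} T. Brailovskaya, R. van Handel, Universality and sharp matrix concentration inequalities, Geom. Funct. Anal. 34 (2024).

\bibitem{CDKU} A. Chkifa, M. Dolbeault, D. Krieg, M. Ullrich, Constructive discretization and approximation in reproducing kernel Hilbert spaces, arXiv:2602.18719.

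\bibitem{CDL} A. Cohen, M.~A. Davenport, D. Leviatan, On the stability and accuracy of least squares approximations, Found. Comput. Math. 13 (2013).

\bibitem{DKNRV} E. De Vito, Z. Kereta, V. Naumova, L. Rosasco, S. Vigogna, Construction and Monte Carlo estimation of wavelet frames generated by a reproducing kernel, J. Fourier Anal. Appl. 27 (2021).

\bibitem{FS} D. Freeman, D. Speegle, The discretization problem for continuous frames, Adv. Math. 345 (2019).

\bibitem{KM} V. Koltchinskii, S. Mendelson, Bounding the smallest singular value of a random matrix without concentration, Int. Math. Res. Not. (2015).

\bibitem{KS} D. Krieg, M. Sonnleitner, Random points are optimal for the approximation of Sobolev functions, IMA J. Numer. Anal. 44 (2024).

\bibitem{KU21} D. Krieg, M. Ullrich, Function values are enough for $L_2$-approximation, Found. Comput. Math. 21 (2021).

\bibitem{KU26} D. Krieg, M. Ullrich, Approximation of functions: optimal sampling and complexity, arXiv:2602.02066.

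\bibitem{LP} G. Last, M.~D. Penrose, Poisson process Fock space representation, chaos expansion and covariance inequalities, Probab. Theory Related Fields 150 (2011).

\bibitem{LPbook} G. Last, M.~D. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{LvHY} R. Lata{\l}a, R. van Handel, P. Youssef, The dimension-free structure of nonhomogeneous random matrices, Invent. Math. 214 (2018).

\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical Society, 2001.

\bibitem{MSS} A.~W. Marcus, D.~A. Spielman, N. Srivastava, Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem, Ann. of Math. 182 (2015).

\bibitem{Men} S. Mendelson, Extending the scope of the small-ball method, arXiv:1709.00843.

\bibitem{Oli} R.~I. Oliveira, The lower tail of random quadratic forms with applications to ordinary least squares, Probab. Theory Related Fields 166 (2016).

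\bibitem{Rud} M. Rudelson, Random vectors in the isotropic position, J. Funct. Anal. 164 (1999).

\bibitem{Sog} C.~D. Sogge, Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds, J. Funct. Anal. 77 (1988).

\bibitem{SU} M. Sonnleitner, M. Ullrich, On the power of iid information for linear approximation, arXiv:2310.12740.

\bibitem{SV} N. Srivastava, R. Vershynin, Covariance estimation for distributions with $2+\eps$ moments, Ann. Probab. 41 (2013).

\bibitem{Tro12} J.~A. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. 12 (2012).

\bibitem{Tro25} J.~A. Tropp, Comparison theorems for the minimum eigenvalue of a random positive-semidefinite matrix, arXiv:2501.16578.

\bibitem{Tro26} J.~A. Tropp, Comparison theorems for the extreme eigenvalues of a random symmetric matrix, arXiv:2603.04365.

\bibitem{Yas} P. Yaskov, Lower bounds on the smallest eigenvalue of a sample covariance matrix, arXiv:1409.6188.

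\end{thebibliography}

\end{document}
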